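\documentclass[reqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\mathbf 1}}
\def\cR{{\mathcal R}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fp}{\operatorname{f.p.}}

\begin{document}

\title[The locations of the maximum at a KPZ shock]{On the two locations of the maximum at a shock of the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variational problem that defines the KPZ fixed point has more than one maximizer at certain random points, called shocks. For arbitrary initial data split into separated pieces, we compute the joint density of the position and the height of the shock between any two pieces. It is an explicit third order differential operator applied to a Fredholm determinant. This gives the probability that no geodesic is rooted in a given interval, that is, the law of the extinction time in a three-type competition. For flat initial data we obtain a closed formula for the joint intensity of the two maximizers. It shows that small gaps between geodesic roots have density of order $\ell^{3/2}$, and it yields a counterpart of the Groeneboom--Janson relation.
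\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $(S(z,x)\,,\,z,x\in\R)$ be the Airy sheet \cite{DOV}. For each $x$, the process $z\mapsto S(z,x)$ is an Airy process minus the parabola $(z-x)^2$. Call $f:\R\to[-\infty,\infty)$ \emph{admissible} if it is upper semicontinuous, not identically $-\infty$, and $f(z)\leq C(1+|z|)$ for some $C$. For such $f$ put
$$X_x(z):=f(z)+S(z,x)\,\,\mbox{ and }\,\,M(x):=\max_{z\in\R}X_x(z)\,.$$
Then $M$ is the KPZ fixed point at time one started from $f$ \cite{MQR}, and the points of $\arg\max(X_x)$ are the roots of the geodesics that end at $x$.

For $f\equiv0$ and a fixed $x$, the location of the maximum is almost surely unique. This was conjectured by Johansson \cite{Jo} and proved in \cite{CoHa,MFQR,Pi}, and the law of the location was found in \cite{MFQR}. When $x$ varies the location jumps, and at a jump uniqueness fails. The purpose of this article is to compute where this happens, at which height, and between which points.

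Let $n\geq2$, let $I_1<\dots<I_n$ be disjoint closed intervals (the first and the last may be unbounded), and let $f_l$ be an admissible function that equals $-\infty$ outside $I_l$. We regard $f_1,\dots,f_n$ as competing types. Let $U$ be the open set of $u\in\R^n$ for which the intervals $I_l+u_l$ are still disjoint and in the same order. For $u\in U$ and $m\in\R^n$ define
$$M_l(x,u):=\max_{z}\{f_l(z)+S(z+u_l,x)\}\,,\qquad F(x,u,m):=\P\big(M_l(x,u)\leq m_l\mbox{ for all }l\big)\,.$$
The function $F$ involves a single Airy process, and it is an explicit Fredholm determinant (see \eqref{MQR} below). Write $M_l(x):=M_l(x,0)$, $\partial_l:=\partial/\partial m_l$ and $\tau_l:=\partial/\partial u_l$. Given $i<j$, put
$$\partial_*:=\partial_i+2\sum_{i<l<j}\partial_l+\partial_j\,.$$

\begin{theo}\label{theo:main}
The function $F$ is smooth. For $i<j$ there is almost surely a unique $\xi\in\R$ with $M_i(\xi)=M_j(\xi)$, and
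$$\P\big(\xi\in dx\,,\,M_i(\xi)\in dh\,,\,M_l(\xi)<h\mbox{ for all }l\neq i,j\big)=J_{ij}(x,h)\,dx\,dh\,,$$
where
\begin{equation}\label{J}
J_{ij}(x,h):=\big(\partial_*\partial_i\partial_j+\partial_i\tau_j-\partial_j\tau_i\big)F\,\big(x,0,(h,\dots,h)\big)\,.
\end{equation}
\end{theo}

The event in Theorem \ref{theo:main} says that types $i$ and $j$ both survive and are neighbours at time one. It depends on the sheet at a random value of $x$, while \eqref{J} only uses the law of the sheet at a fixed $x$.\footnote{For $n=2$, integration of \eqref{J} in $h$ formally returns the elementary identity $\P(\xi\leq x)=\P(M_1(x)\leq M_2(x))$. This identity says nothing about the height, or about a third type.} If each $f_l$ is finite at one point only, then $F$ is the $n$-point distribution function of the Airy process.

As in \cite{Pi,Pi2}, the idea is to differentiate along a symmetry in two ways, once directly and once by Gaussian integration by parts. Here the symmetry is the translation of the whole noise. The integration by parts produces a functional of two polymer paths, and its mean is a constant because the paths are exchangeable after they first meet (Lemma \ref{lem:polymer}). Gu and Quastel \cite{GuQu} used a cancellation of this kind to prove that white noise is invariant for the KPZ equation. The closest work to ours is the recent article of Gu, Quastel and Xian \cite{GQX}, which connects the covariance of the height with the coalescence of point-to-line geodesics. Coalescence is a question about two prescribed endpoints. Here we prescribe parts of the initial line, and consider all endpoints at once.

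Our first application concerns the set of all roots,
$$\cR:=\bigcup_{x\in\R}\arg\max(X_x)\,.$$

\begin{theo}\label{theo:void}
Let $a<b$, and let $f$ be admissible and finite somewhere in each of $(-\infty,a]$, $(a,b)$ and $[b,\infty)$. For small $\epsilon>0$, let $J^\epsilon_{13}$ be given by \eqref{J} for the restrictions of $f$ to $(-\infty,a]$, $[a+\epsilon,b-\epsilon]$ and $[b,\infty)$. Then
\begin{equation}\label{void}
\P\big(\cR\cap(a,b)=\emptyset\big)=\lim_{\epsilon\downarrow0}\iint J^\epsilon_{13}(x,h)\,dx\,dh\,.
\end{equation}
No limit is needed if $f=-\infty$ on $(a,a+\epsilon)\cup(b-\epsilon,b)$.
\end{theo}

By scaling, \eqref{void} gives the same probability at every time of the directed landscape. It therefore gives the law of the time at which the type started from $(a,b)$ dies out between two competition interfaces \cite{RaVi}. For Brownian $f$, the left-hand side of \eqref{void} is the quantity in terms of which Pimentel \cite{Pi1} formulated the limit law of coalescence times. For $f\equiv0$ it governs the heights of the trees in the geodesic forest of L\'opez and Pimentel \cite{LoPi}. We are not aware of an earlier formula for it, even when $f\equiv0$.

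In the flat case the derivatives can be evaluated. A \emph{shock} is a quadruple $(x,m,a,b)$ such that $m=M(x)$, the points $a<b$ belong to $\arg\max(X_x)$, and no point of $(a,b)$ does. For $m\in\R$, let $K_m$ be the operator on $L^2(0,\infty)$ with kernel $2^{-1/3}\Ai\big(2^{-1/3}(\lambda+\lambda'+2m)\big)$. When $f\equiv 0$ we have \cite{Jo,FeSp}
$$G(m):=\det(I-K_m)=F_{\rm GOE}(4^{1/3}m)=\P(M(0)\leq m)\,.$$
Define
$$\varphi_s(v):=e^{2s^3/3+sv}\Ai(v+s^2)\,,\qquad\psi_s(\lambda):=-2\varphi_s'(\lambda+m)\,,\qquad e(r):=\frac{\1_{\{r>0\}}}{2\sqrt\pi\,r^{3/2}}\,,$$
$$\gamma(s,t):=\big\langle\psi_{-t},(I-K_m)^{-1}\psi_s\big\rangle\,\,\mbox{ and }\,\,\Gamma(s,t):=\gamma(s,t)-e(s-t)\,.$$
We write $\fp\int_a^b$ for Hadamard's finite part. This is the limit of $\int_{a+\delta}^{b-\delta}-\,C\delta^{-1/2}$ as $\delta\downarrow0$, with the only constant $C$ that makes it finite.

\begin{theo}\label{theo:flat}
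Let $f\equiv0$. The mean measure of the set of shocks $(x,m,a,b)$ has density $\rho(a-x,b-x;m)$, where
\begin{equation}\label{rho}
\rho(a,b;m)=2\,G(m)\,\fp\int_a^b\det\big[\Gamma(s,t)\big]_{s,t\in\{a,y,b\}}\,dy\,.
\end{equation}
\end{theo}

For comparison, the joint density of the location and the value of the maximum at $x=0$ is $G(m)\gamma(s,s)$ \cite{MFQR}. Theorem \ref{theo:flat} is a KPZ counterpart of Groeneboom's formula \cite{Gr} for the jumps of the location of the maximum of Brownian motion minus a moving parabola. Earlier results on non-uniqueness in the KPZ setting, such as \cite{BGH,Da}, determine the dimensions of exceptional sets.

The intervals $(a,b)$ that appear in shocks are exactly the gaps of $\cR$ (Lemma \ref{lem:order}). So the mean number of gaps with length in $d\ell$, per unit length, is $\nu(\ell)d\ell$, where
$$\nu(\ell):=\iint\rho(a,a+\ell;m)\,da\,dm\,,\,\,\mbox{ and }\,\,\P\big(\cR\cap[0,r]=\emptyset\big)=\int_r^\infty(\ell-r)\,\nu(\ell)\,d\ell$$
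for $r>0$.

\begin{theo}\label{theo:gap}
Let $f\equiv0$. As $\ell\downarrow0$,
\begin{equation}\label{small}
\nu(\ell)=c_0\,\ell^{3/2}+O(\ell^{5/2})\,,
\end{equation}
where
$$c_0=\frac{49}{6\sqrt\pi}\iint G(m)\,\big(\partial_s\gamma\,\partial_t\gamma-\gamma\,\partial_s\partial_t\gamma\big)(a,a)\,da\,dm\,\in(0,\infty)\,.$$
Furthermore,
\begin{equation}\label{total}
\iint_{a<b}\rho(a,b;m)\,da\,db=\frac{G'''(m)-4mG'(m)}{3}\,\,\mbox{ and }\,\,\int_0^\infty\nu(\ell)\,d\ell=-\frac43\,\E M(0)\approx1.013\,.
\end{equation}
\end{theo}

The set $\cR$ is one of the point fields proposed by Bakhtin and Khanin \cite{BaKh} as a geometric description of the KPZ class, and studied numerically in \cite{KLY}. By \eqref{small}, its points repel each other with exponent $3/2$. The last identity in \eqref{total} has a Brownian predecessor. For $B(z)-(z-x)^2$ the density of jumps is $\frac83$ times the expected maximum, a relative of the Groeneboom--Janson relation \cite{Gr1,Ja,Pi}. The total density of shocks is also a statement about coalescence from nearby endpoints, so this part of Theorem \ref{theo:gap} is close to the subject of \cite{GQX}. All our formulas describe one shock at a time; we do not obtain the joint law of several shocks.

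\section{Proofs}\label{sec:proofs}

\subsection{Theorem \ref{theo:main}}
We use the following facts from \cite{DOV}. The Airy sheet is continuous, and $S(\cdot+c,\cdot+c)$ has the law of $S$. Almost surely,
\begin{equation}\label{quad}
S(z',x)-S(z,x)\,\mbox{ is nondecreasing in $x$ whenever $z<z'$}\,,
\end{equation}
and, for some random finite $C$,
\begin{equation}\label{parab}
|S(z,x)+(z-x)^2|\leq C\log(2+|z|+|x|)\,.
\end{equation}
Let $B=(B_1,\dots,B_N)$ be independent two-sided Brownian motions of variance $2$ per unit time. A \emph{path} is a vector $t=(t_0<t_1<\dots<t_N)$, and its energy is
$$H(t):=\sum_{k=1}^N\big(B_k(t_k)-B_k(t_{k-1})\big)\,.$$
It goes from $z$ to $x$ if $t_0=z$ and $t_N=x+N^{1/3}/2$. After Brownian scaling, \cite[Theorem 1.3]{DOV} implies that
\begin{equation}\label{DOV}
\sup_{t:\,z\to x}H(t)-2N^{2/3}-2N^{1/3}(x-z)\longrightarrow S(z,x)
\end{equation}
in law, for the topology of locally uniform convergence.

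Fix $i<j$ and put $D:=M_j-M_i$. From now on $M$ denotes the vector $(M_1,\dots,M_n)$. By \eqref{quad} and \eqref{parab}, $M$ is continuous in $(x,u)$, and $D$ is nondecreasing in $x$ and tends to $\pm\infty$ as $x\to\pm\infty$.

We begin with the Gaussian part of the argument. Let $\nabla$ be the Malliavin derivative, normalized by $\nabla\int g\cdot dB=g$. For a functional $Y=Y(B)$ let $Y^\epsilon:=Y\big(B(\cdot+\epsilon)-B(\epsilon)\big)$.

\begin{lemm}\label{lem:gauss}
If $V,Y\in{\mathbb D}^{1,2}$ and $\nabla Y\in L^2\big(\Omega;H^1(\R;\R^N)\big)$, then
$$\frac{d}{d\epsilon}\,\E(VY^\epsilon)\Big|_{\epsilon=0}=-2\,\E\sum_{k=1}^N\int\nabla_kV(s)\,\partial_s\nabla_kY(s)\,ds\,.$$
\end{lemm}

\begin{proof}
Let $v_p$ and $y_p$ be the symmetric chaos kernels of $V$ and $Y$ with respect to $B/\sqrt2$, and let $\dot y_p$ be the derivative of $y_p$ in its first argument. Then
$$\sum_p p\,p!\,\|v_p\|^2=2\,\E\|\nabla V\|^2<\infty\,\,\mbox{ and }\,\,\sum_p p\,p!\,\|\dot y_p\|^2=2\,\E\|\partial_s\nabla Y\|^2<\infty\,.$$
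We have $\E(VY^\epsilon)=\sum_pp!\,\langle v_p,y_p(\cdot-\epsilon,\dots,\cdot-\epsilon)\rangle$. By symmetry, the derivative of the $p$-th term is bounded by $p\,p!\,\|v_p\|\|\dot y_p\|$, which is summable. The derivative of the series at zero is thus $-\sum_pp\,p!\,\langle v_p,\dot y_p\rangle$, as claimed.
\end{proof}

We apply this to the O'Connell--Yor polymer \cite{OY}. For $\beta>0$ let $S^{\beta,N}(z,x)$ be the left-hand side of \eqref{DOV}, with the supremum replaced by $\beta^{-1}\log\int e^{\beta H(t)}dt_1\cdots dt_{N-1}$. We may assume that each $I_l$ has nonempty interior. Let $w_l\geq0$ be a nonzero smooth function with compact support in $I_l$, and put
$$\hat M_l(x,u):=\frac1\beta\log\int w_l(z-u_l)\,e^{\beta S^{\beta,N}(z,x)}\,dz\,\,\mbox{ and }\,\,\hat D:=\hat M_j-\hat M_i\,.$$
Here $(x,u)$ ranges over a bounded open subset of $\R\times U$, and $N\geq2$ is so large that all starting points lie to the left of $x+N^{1/3}/2-1$.

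\begin{lemm}\label{lem:polymer}
The function $\hat D$ is $C^1$ in $(x,u)$ and nondecreasing in $x$. If $\Phi:\R^n\to\R$ is smooth and bounded, with bounded gradient, then
\begin{equation}\label{polymer}
\E\big[\Phi(\hat M)\,(\partial_x+\tau_i+\tau_j)\hat D\big]=-\E\big[\partial_*\Phi(\hat M)\big]\,.
\end{equation}
\end{lemm}

\begin{proof}
The function $\hat M_l-B_N(x+N^{1/3}/2)$ is $C^1$ in $(x,u)$. Its derivatives are bounded by $C\exp(C\sup|B|)$, with the supremum over a fixed compact set, so they have all moments. The same is then true of $\hat D$.

Say that two paths $t,t'$ \emph{meet on line $k$} if the intervals $(t_{k-1},t_k)$ and $(t'_{k-1},t'_k)$ intersect, and call this event $O_k$. Put $\sigma_k:=\sgn(t_k-t'_k)$. Off $O_k$ we have $\sigma_k=\sigma_{k-1}$. If the paths first meet on line $\kappa$, we can \emph{switch} them by exchanging $(t_\kappa,\dots,t_N)$ with $(t'_\kappa,\dots,t'_N)$. This is an involution. It preserves Lebesgue measure, the starting points, the sum $H(t)+H(t')$ and every $O_k$, and it changes the sign of $\sigma_k$ for $k\geq\kappa$.

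If $z<z'$ and $x<x'$, then a path from $z$ to $x'$ must meet a path from $z'$ to $x$. Switching shows that $S^{\beta,N}$ satisfies \eqref{quad}. Integrating the exponentiated inequality against the weights $w_i$ and $w_j$, we see that $\hat D$ is nondecreasing in $x$.

Let $\mu_l$ be the probability measure on paths whose normalizing constant is $e^{\beta\hat M_l}$. Then $\hat M_l\in{\mathbb D}^{1,2}$ and
$$\nabla_k\hat M_l(s)=\mu_l(t_{k-1}\leq s<t_k)\,.$$
For $k<N$, the variable $t_k$ has a compactly supported density $\pi^l_k$ under $\mu_l$, again bounded by $C\exp(C\sup|B|)$. Put $\pi^l_N:=0$. The value of $t_N$ is the same under $\mu_i$ and $\mu_j$, so the jump at $s=t_N$ cancels in $\nabla\hat D$. Hence $\nabla\hat D\in L^2(\Omega;H^1)$, and
$$\sum_k\int\nabla_k\hat M_l\,\partial_s\nabla_k\hat D\,ds=\omega_{jl}-\omega_{il}\,,\,\,\mbox{ where }\,\,\omega_{pl}:=\sum_{k=1}^N\int\nabla_k\hat M_l\,(\pi^p_{k-1}-\pi^p_k)\,ds\,.$$

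To compute $\omega_{pl}$, take independent paths $t\sim\mu_p$ and $t'\sim\mu_l$, and write $\langle\cdot\rangle$ for the average over them. Up to null sets, $t_{k-1}\in(t'_{k-1},t'_k)$ exactly when $O_k$ occurs and $\sigma_{k-1}=1$. Likewise, for $k<N$, $t_k\in(t'_{k-1},t'_k)$ exactly when $O_k$ occurs and $\sigma_k=-1$. Since $O_N$ always occurs and $\sigma_N=0$,
$$\omega_{pl}=\sum_{k=1}^N\Big\langle\1_{O_k}\frac{1+\sigma_{k-1}}2\Big\rangle-\sum_{k=1}^{N-1}\Big\langle\1_{O_k}\frac{1-\sigma_k}2\Big\rangle=\frac12+\frac12\Big\langle\sum_{k=1}^N\1_{O_k}(\sigma_{k-1}+\sigma_k)\Big\rangle\,.$$
Switching preserves $\mu_p\otimes\mu_l$, and it changes the sign of every term in the last sum except $\sigma_{\kappa-1}=\sigma_0$. The starting intervals are ordered, so $\langle\sigma_0\rangle=\sgn(p-l)$; for $p=l$ this holds by symmetry. Therefore
$$2(\omega_{jl}-\omega_{il})=\sgn(j-l)-\sgn(i-l)\,,$$
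which is the coefficient of $\partial_l$ in $\partial_*$. Finally, $\hat D(x,u)^\epsilon=\hat D(x+\epsilon,u_1+\epsilon,\dots,u_n+\epsilon)$. Lemma \ref{lem:gauss}, with $V=\Phi(\hat M)$ and $Y=\hat D$, now gives \eqref{polymer}.
\end{proof}

We next put \eqref{polymer} in a form that survives the limit. Given $\theta\in C_c^\infty(\R^n)$, let
$$\Psi(y):=\int\theta(m)\,\1_{\{y_l\leq m_l\ \forall l\}}\,dm\,\,\mbox{ and }\,\,\Phi:=\partial_i\partial_j\Psi\,.$$

\begin{lemm}\label{lem:limit}
For $\chi\in C_c^\infty(\R\times U)$,
\begin{equation}\label{weak}
\E\int du\int\chi\,\Phi(M)\,d_xD=\E\iint\Big(-\chi\,\partial_*\Phi(M)+\tau_j\chi\,\partial_i\Psi(M)-\tau_i\chi\,\partial_j\Psi(M)\Big)\,dx\,du\,,
\end{equation}
where $d_xD$ is the Stieltjes measure of $x\mapsto D(x,u)$.
\end{lemm}

\begin{proof}
For the polymer we have $\Phi(\hat M)\tau_j\hat D=\tau_j[\partial_i\Psi(\hat M)]$ and $\Phi(\hat M)\tau_i\hat D=-\tau_i[\partial_j\Psi(\hat M)]$. Multiplying \eqref{polymer} by $\chi$ and integrating by parts in $u$, we get \eqref{weak} for $\hat M$.

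Consider continuous functions $M$ for which $D$ is nondecreasing in $x$. On this set, the two expressions under the expectations in \eqref{weak} are continuous for locally uniform convergence. They are also bounded. On the left this is because $\Phi(M)$ vanishes unless $D$ lies in a fixed compact interval, and $D$ is monotone. Hence \eqref{weak} is preserved by convergence in law.

Suppose first that each $I_l$ is compact and that $f_l$ is smooth on it. Take $w_l=\eta_le^{\beta f_l}$, with $\eta_l$ smooth and positive exactly on the interior of $I_l$. Let $\beta\to\infty$ by Laplace's method, and then let $N\to\infty$ by \eqref{DOV}. This proves \eqref{weak} for such $f_l$. An upper semicontinuous function on a compact interval is a decreasing limit of smooth ones, and the corresponding maxima converge locally uniformly. Unbounded intervals are reached by truncation, using \eqref{parab}.
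\end{proof}

It remains to describe $F$. Let $\alpha_s(v)\in L^2(0,\infty)$ be the function $\lambda\mapsto\varphi_s(\lambda+v)$, and let $g\otimes g'$ be the operator with kernel $g(\lambda)g'(\lambda')$. Let $W$ be a Brownian motion of variance $2$, started at $v$ under $\E_v$, and let $p_r$ be its heat kernel. We use the one-point formula of Matetski, Quastel and Remenik (\cite[Section 4]{MQR}; see also \cite[Section 1.1]{QR}). For admissible $g$ and any $c\in\R$, it states that $\P\big(\max_z\{g(z)+S(z,0)\}\leq0\big)=\det(I-K)$, where
\begin{equation}\label{MQR}
K=\int\Big(\alpha_c(v)\otimes\alpha_{-c}(v)-\big(\alpha_c(v)-\alpha^-_c(v)\big)\otimes\big(\alpha_{-c}(v)-\alpha^+_c(v)\big)\Big)\,dv\,,
\end{equation}
$$\alpha_c^{\mp}(v):=\E_v\big[\alpha_{\pm c-T_\mp}(W(T_\mp))\,;\,T_\mp<\infty\big]\,,\qquad T_\mp:=\inf\{r\geq0:\,W(r)+g(c\mp r)\geq0\}\,.$$

The function $\varphi$ solves $\partial_s\varphi=\partial_v^2\varphi$, and
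\begin{equation}\label{contour}
\varphi_s(v)=\frac1{2\pi{\rm i}}\int_{{\rm Re}\,\zeta=q}e^{\zeta^3/3+s\zeta^2-v\zeta}\,d\zeta\,\,\mbox{ for }\,\,q>-s\,.
\end{equation}
Write $s_\pm:=\max\{\pm s,0\}$. Choosing $q=\kappa+2s_-$, with $\kappa\geq1$, we get
\begin{equation}\label{bound}
\|\partial_v^k\alpha_s(v)\|\leq C_{k,\kappa}\exp\big(\kappa^2s_+-s_-^3-(\kappa+2s_-)v\big)\,\,\mbox{ for all }s,v\in\R\,.
\end{equation}

\begin{lemm}\label{lem:smooth}
The function $F$ is smooth on $\R\times U\times\R^n$.
\end{lemm}

\begin{proof}
By translation invariance we may take $x=0$, and use \eqref{MQR} with $g=\max_l\{f_l(\cdot-u_l)-m_l\}$. Call an $L^2$-valued function of $(v,u,m)$ \emph{tame} if it is smooth in $(u,m)$, and if it and its derivatives in $(u,m)$ are $O(e^{-\kappa|v|})$ for every $\kappa$, locally uniformly in $(u,m)$.

For $l<n$ let $b_l$ be the right end of $I_l$, and put $A_l(v):=\alpha^-_{b_l+u_l}(v+m_l)$. Let $T_l:=\inf\{r\geq0:W(r)+f_l(b_l-r)\geq0\}$, which does not depend on $(u,m)$. Let $d_l>0$ be the distance between $I_{l-1}+u_{l-1}$ and $I_l+u_l$. By the Markov property,
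\begin{align*}
A_l(v)={}&\E_v\big[\alpha_{b_l+u_l-T_l}(W(T_l)+m_l)\,;\,T_l<\infty\big]\\
&+\E_v\big[(p_{d_l}*A_{l-1})\big(W(|I_l|)+m_l-m_{l-1}\big)\,;\,T_l=\infty\big]\,,
\end{align*}
where the second term is absent for $l=1$. Since $W(T_l)\geq-C(1+T_l)$, \eqref{bound} shows that the first integrand and each of its derivatives have norm at most
$$C\exp\big(-T_l^3/2-\kappa|W(T_l)|\big)\leq Ce^{-\kappa|v|}\,\sup_{r\geq0}\exp\big(-r^3/2+\kappa|W(r)-v|\big)\,.$$
The supremum is integrable, so the first term is tame. The second term is tame if $A_{l-1}$ is, because the new parameters enter only through the heat kernel. By induction every $A_l$ is tame. The same argument applies to $I_n$, from the other side. For $c$ strictly between the last two intervals, $\alpha_c^-$ and $\alpha_c^+$ are therefore tame. Thus $K$ is smooth in trace norm, and so is its determinant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
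By Lemma \ref{lem:smooth}, $M(x,0)$ has a density. Almost surely, then, $D(x,0)\neq0$ for all rational $x$, and the zero $\xi$ is unique. Let $\xi_{r,u}$ be the smallest solution of $D(x,u)=r$. By uniqueness, $\xi_{r,u}\to\xi$ almost surely as $(r,u)\to0$.

A derivative of $\Psi$ is obtained by taking the same derivative of $\theta$, and $\E\Psi(M)=\int\theta F\,dm$. After integration by parts, the right-hand side of \eqref{weak} is thus
$$\iiint\chi\,\theta\,{\mathcal D}F\,dx\,du\,dm\,,\,\,\mbox{ where }\,\,{\mathcal D}:=\partial_*\partial_i\partial_j+\partial_i\tau_j-\partial_j\tau_i\,.$$
Let a prime denote the coordinates other than $i$ and $j$. Take $\chi=\chi_0(x)\zeta(u)$ and $\theta=\theta_0(m_i,m')\eta(m_j-m_i)$. After the substitution $r=D(x,u)$, the left-hand side of \eqref{weak} is
$$\iint\zeta(u)\,\eta(r)\,\E\Big[\chi_0(\xi_{r,u})\int\theta_0\big(M_i(\xi_{r,u},u),m'\big)\,\1_{\{M'(\xi_{r,u},u)\leq m'\}}\,dm'\Big]\,du\,dr\,.$$
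Let $\zeta$ and $\eta$ tend to Dirac masses at zero. We find that
\begin{equation}\label{cdf}
\P\big(\xi\in dx\,,\,M_i(\xi)\in dh\,,\,M'(\xi)\leq m'\big)={\mathcal D}F(x,0,m)\big|_{m_i=m_j=h}\,dx\,dh\,,
\end{equation}
first for almost every $m'$, and then for every $m'$ by right-continuity. The left-hand side of \eqref{cdf} is monotone in $m'$, and the right-hand side is continuous. Cutting the $h$-axis into short intervals, we may therefore replace the condition $M'(\xi)\leq m'$ by $M'(\xi)<(h,\dots,h)$, and put $m'=(h,\dots,h)$ on the right.
\end{proof}

\subsection{Theorem \ref{theo:void}}
Given $a<b$, let $M_1(x)$ and $M_3(x)$ be the maxima of $X_x$ over $(-\infty,a]$ and $[b,\infty)$. By Theorem \ref{theo:main}, there is almost surely a unique $\xi$ with $M_1(\xi)=M_3(\xi)$. This single point decides whether there are roots between $a$ and $b$.

\begin{lemm}\label{lem:order}
Let $I$ be $(a,b)$ or $[a,b]$. Then $\cR\cap I=\emptyset$ if and only if $X_\xi(z)<M_1(\xi)$ for all $z\in I$. If $f\equiv0$ then, almost surely, the map that sends a shock to the open interval between its two maximizers is a bijection onto the gaps of $\cR$, that is, the maximal open intervals that avoid $\cR$.
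\end{lemm}

\begin{proof}
Suppose that $z\in I$ and $X_\xi(z)<M_1(\xi)=M_3(\xi)$. By \eqref{quad}, $X_x(z)<M_1(x)$ for $x\leq\xi$, and $X_x(z)<M_3(x)$ for $x\geq\xi$. So $z\notin\cR$. Conversely, suppose that $X_\xi(z)\geq M_1(\xi)$ for some $z\in I$. Then either $z$ maximizes $X_\xi$, or the maximum exceeds $M_1(\xi)$ and is attained in $(a,b)$.

Now let $f\equiv0$, and apply this to all rational $a<b$. The interval $[a,b]$ avoids $\cR$ exactly when it lies strictly between the two maximizers of a shock, and this shock must be located at $\xi$. Since the two maximizers belong to $\cR$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:void}]
Let $M_2^\epsilon(x)$ be the maximum of $X_x$ over $[a+\epsilon,b-\epsilon]$. By Lemma \ref{lem:order}, the events $\{M_2^\epsilon(\xi)<M_1(\xi)\}$ decrease to $\{\cR\cap(a,b)=\emptyset\}$ as $\epsilon\downarrow0$. They coincide with it if $f=-\infty$ on the two omitted intervals. By Theorem \ref{theo:main}, their probabilities are $\iint J_{13}^\epsilon$.
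\end{proof}

\subsection{Theorem \ref{theo:flat}}
Let $f\equiv0$ and $\ell:=b-a$. From now on $M_1,M_2,M_3$ are the maxima over $(-\infty,a]$, $[a,b]$ and $[b,\infty)$, and $F_{a,b}(m_1,m_2,m_3)$ is their joint distribution function at $x=0$. We need it only in the region $m_2\leq\min\{m_1,m_3\}$. Put
$$\alpha_s^m(v):=\alpha_s(v)-\alpha_s(2m-v)\,\,\mbox{ and }\,\,q_r(w,w'):=p_r(w-w')-p_r(w+w')\,.$$

Take first $g\equiv-m$ in \eqref{MQR}. Optional stopping, justified by \eqref{bound}, gives $\alpha_c^-(v)=\alpha_c(2m-v)$ for $v<m$. Hence the kernel is
\begin{equation}\label{Km}
\int\Big(\alpha_c(v)\otimes\alpha_{-c}(v)-\1_{\{v<m\}}\alpha^m_c(v)\otimes\alpha^m_{-c}(v)\Big)dv=\int\alpha_c(v)\otimes\alpha_{-c}(2m-v)\,dv=K_m\,,
\end{equation}
where the last equality follows from \eqref{contour}. For three levels we take $c=b$. The same argument gives $\alpha_{-b}(v)-\alpha_b^+(v)=\1_{\{v<m_2\}}\alpha^{m_3}_{-b}(v)$ and
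$$\alpha_b(v)-\alpha_b^-(v)=\E_v\big[\alpha_a^{m_1}(W(\ell))\,;\,W<m_2\mbox{ on }[0,\ell]\big]\,.$$
So $F_{a,b}=\det Q$ in our region, where
\begin{multline}\label{Q}
Q=I-K_{m_2}+\int_0^\infty\!\!\int_0^\infty\Big(\alpha_a^{m_1}(m_2-w)\otimes\alpha_{-b}^{m_3}(m_2-w')\\
-\alpha_a^{m_2}(m_2-w)\otimes\alpha_{-b}^{m_2}(m_2-w')\Big)\,q_\ell(w,w')\,dw\,dw'\,.
\end{multline}
By \eqref{bound}, this expression is smooth in trace norm for all $(m_1,m_2,m_3)$ and all $a<b$. Derivatives of $F_{a,b}$ will always mean derivatives of $\det Q$.

The next lemma says that the translation terms in \eqref{J} disappear when the intervals touch.

\begin{lemm}\label{lem:touch}
With $\partial_*=\partial_1+2\partial_2+\partial_3$,
$$\P\big(\xi\in dx\,,\,M_1(\xi)\in dm\,,\,M_2(\xi)<m\big)=\partial_*\partial_1\partial_3F_{a-x,b-x}(m,m,m)\,dx\,dm\,.$$
\end{lemm}

\begin{proof}
Apply \eqref{weak} with $(i,j)=(1,3)$ and middle interval $[a+\epsilon,b-\epsilon]$. Take $\theta$ supported in $\{m_2<\min\{m_1,m_3\}-\delta\}$, and
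$$\chi(x,u)=\chi_0(x)\,\zeta(u_2)\,\zeta_\epsilon(u_1-u_2)\,\zeta_\epsilon(u_3-u_2)\,,$$
where $\zeta$ and $\zeta_\epsilon$ are smooth probability densities with compact support, that of $\zeta_\epsilon$ lying in $(-\epsilon,\epsilon)$. Since $M_1$ is nondecreasing in $u_1$,
$$-\int\tau_1\chi\,\partial_3\Psi(M)\,du_1=\int\chi\,\Phi(M)\,d_{u_1}M_1\,.$$
After integration in $(x,u_2,u_3)$, this is bounded by a constant that does not depend on $\epsilon$, because $\Phi(M)$ vanishes unless $M_1$ lies in a fixed compact set. The measure $d_{u_1}M_1$ is carried by points where $M_1=S(a+u_1,x)$. If $\chi\Phi(M)\neq0$ at such a point, then
$$S(a+u_1,x)-S(a+\epsilon+u_2,x)\geq M_1-M_2\geq\delta\,\,\mbox{ and }\,\,|u_1-u_2|<\epsilon\,.$$
By continuity of $S$, this is impossible once $\epsilon$ is small. So the term with $\tau_1$ in \eqref{weak} tends to zero by bounded convergence, and the same holds for $\tau_3$.

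Let $\epsilon\to0$, and then let $\zeta$ tend to a Dirac mass. We get
$$\E\int\chi_0\,\Phi(M)\,d_xD=\iint\chi_0\,\theta\,\partial_*\partial_1\partial_3F_{a-x,b-x}\,dx\,dm_1dm_2dm_3\,.$$
As in the proof of Theorem \ref{theo:main}, this yields \eqref{cdf} for $m_2<h$, with ${\mathcal D}$ replaced by $\partial_*\partial_1\partial_3$. The lemma follows by letting $m_2$ increase to $h$.
\end{proof}

In what follows a prime denotes the derivative in $m$, and
$$\bar\psi_t:=\psi_{-t}\,,\qquad P(s,t):=\psi_s\otimes\bar\psi_t\,,\qquad P_s:=P(s,s)\,.$$
By \eqref{bound} with $\kappa=1$, for any $k$ and $k'$,
\begin{equation}\label{Pbound}
\|\partial_m^k\psi_s\|\,\|\partial_m^{k'}\bar\psi_t\|\leq C\exp\big(-(s_-^3+t_+^3)/2-m_++Cm_-^{3/2}\big)\,\,\mbox{ whenever }s\leq t+1\,.
\end{equation}
This takes care of convergence at infinity in all the integrals below. Write $Q_1=\partial_1Q$, $Q_{13}=\partial_1\partial_3Q$, and so on.

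\begin{lemm}\label{lem:deriv}
At $m_1=m_2=m_3=m$ we have $Q=I-K_m$ and
$$Q'=\int_\R P_s\,ds\,,\quad Q_1=\int_{s<a}P_s\,ds\,,\quad Q_3=\int_{t>b}P_t\,dt\,,\quad Q_{13}=\iint_{s<a,\,t>b}e(t-s)P(s,t)\,ds\,dt\,.$$
The operators $Q_{11}$ and $Q_{113}$ are obtained from $Q_1$ and $Q_{13}$ by replacing the left factor $\psi$ with $2\psi'$. The operators $Q_{33}$ and $Q_{133}$ are obtained from $Q_3$ and $Q_{13}$ by replacing the right factor $\bar\psi$ with $2\bar\psi'$. Moreover,
\begin{equation}\label{half}
\psi_s'=\int_0^\infty e(r)(\psi_{s-r}-\psi_s)\,dr\,\,\mbox{ and }\,\,\bar\psi_t'=\int_0^\infty e(r)(\bar\psi_{t+r}-\bar\psi_t)\,dr\,.
\end{equation}
\end{lemm}

\begin{proof}
Let $e_r(w):=\partial_{w'}q_r(w,0)=w\,e(r)\exp(-w^2/4r)$. As a function of $r$, this is the density of the time that $W$ takes to go from $w>0$ to $0$. Optional stopping gives
\begin{equation}\label{poisson}
\partial_{m_1}\alpha_c^{m_1}(m-w)\big|_{m_1=m}=-2\,\partial_v\alpha_c(m+w)=\int_{s<c}e_{c-s}(w)\,\psi_s\,ds\,.
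\end{equation}
The second derivative in $m_1$ is $-4\,\partial_v^2\alpha_c(m+w)$, and it has the same representation with $2\psi'_s$ in place of $\psi_s$. To get \eqref{half}, subtract $\psi_c$ from \eqref{poisson}, divide by $w$ and let $w\to0$.

The function $w\mapsto\alpha^m_s(m-w)$ is an odd solution of the heat equation, with derivative $\psi_s$ at $w=0$. Together with the semigroup property of $q$, this shows that
$$\int_0^\infty e_r(w)\,\alpha_s^m(m-w)\,dw=\psi_{s+r}\,,\qquad\int_0^\infty e_r(w)\,q_\ell(w,w')\,dw=e_{r+\ell}(w')\,,$$
and that $\int_0^\infty e_r(w)e_{r'}(w)\,dw=e(r+r')$. Now differentiate \eqref{Q}, insert \eqref{poisson} with $c=a$ or $c=-b$, and use these three identities. The formula for $Q'$ follows in the same way from the first expression in \eqref{Km}, since $\alpha_c^m(m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:flat}]
There is at most one shock whose left maximizer is less than $a$ and whose right maximizer is greater than $b$. Lemma \ref{lem:touch} gives the density of its position and height. Hence the mean measure of the shocks has density $\rho(a-x,b-x;m)$, where
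$$\rho(a,b;m)=-\partial_a\partial_b\,\partial_*\partial_1\partial_3F_{a,b}(m,m,m)\,.$$

Let $\Delta[A_1,\dots,A_k]$ be the $k$-th derivative of the determinant at $I-K_m$, in the directions $A_1,\dots,A_k$. It is symmetric and multilinear, and
\begin{equation}\label{minor}
\Delta[g_1\otimes h_1,\dots,g_k\otimes h_k]=G(m)\det\big[\langle h_q,(I-K_m)^{-1}g_p\rangle\big]_{p,q\leq k}\,.
\end{equation}
By Lemma \ref{lem:deriv},
$$\rho_0:=-\partial_a\partial_b\,\partial_1\partial_3F=\Delta[P_a,P_b]+e(\ell)\,\Delta[P(a,b)]\,.$$
Since $\partial_*=2(\partial_1+\partial_2+\partial_3)-\partial_1-\partial_3$, we have
$$\tfrac12\rho=\rho_0'+\tfrac12\partial_a\partial_b\big(\partial_1^2\partial_3F+\partial_1\partial_3^2F\big)\,.$$
The first term is
$$\rho_0'=\Delta[P_a,P_b,Q']+e(\ell)\,\Delta[P(a,b),Q']+\Delta[P_a',P_b]+\Delta[P_a,P_b']+e(\ell)\,\Delta[P(a,b)']\,.$$
Next, $\partial_1^2\partial_3F=\Delta[Q_1,Q_1,Q_3]+2\Delta[Q_1,Q_{13}]+\Delta[Q_{11},Q_3]+\Delta[Q_{113}]$, so that
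\begin{align*}
-\tfrac12\partial_a\partial_b\,\partial_1^2\partial_3F={}&\Delta[P_a,P_b,Q_1]+e(\ell)\,\Delta[P(a,b),Q_1]+\int_{s<a}e(b-s)\,\Delta[P_a,P(s,b)]\,ds\\
&+\Delta[\psi_a'\otimes\bar\psi_a,P_b]+e(\ell)\,\Delta[\psi_a'\otimes\bar\psi_b]\,.
\end{align*}
The formula for $\partial_1\partial_3^2F$ is the mirror image of this one. Subtract both from $\rho_0'$, and use $Q'-Q_1-Q_3=\int_a^bP_y\,dy$. The result is
\begin{equation}\label{expanded}
\tfrac12\rho=\int_a^b\Big(\Delta[P_a,P_y,P_b]+e(\ell)\,\Delta[P(a,b),P_y]\Big)dy+\Delta[P_a,L(a,b)]+\Delta[\bar L(a,b),P_b]\,,
\end{equation}
where, by \eqref{half},
\begin{align*}
L(a,b)&:=\psi_b'\otimes\bar\psi_b-\int_{s<a}e(b-s)P(s,b)\,ds=\fp\int_a^be(b-y)P(y,b)\,dy\,,\\
\bar L(a,b)&:=\psi_a\otimes\bar\psi_a'-\int_{t>b}e(t-a)P(a,t)\,dt=\fp\int_a^be(y-a)P(a,y)\,dy\,.
\end{align*}

Now expand the determinant in \eqref{rho} in its three entries that contain $e$. By \eqref{minor}, the terms with at most one factor $e$ give exactly \eqref{expanded}. The only other term is $e(y-a)e(b-y)\gamma(a,b)$. Its finite part is zero, because $\big(r(\ell-r)\big)^{-3/2}$ has the primitive $2\ell^{-2}(2r-\ell)\big(r(\ell-r)\big)^{-1/2}$. This proves \eqref{rho}.
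\end{proof}

\subsection{Theorem \ref{theo:gap}}
Both parts of the theorem are read from \eqref{expanded}.

\begin{proof}[Proof of \eqref{small}]
Put $\Lambda:=(\partial_s\gamma\,\partial_t\gamma-\gamma\,\partial_s\partial_t\gamma)(a,a)$. By \eqref{minor},
$$\Delta[P(s,t),P(s',t')]=-G(m)\,(s'-s)(t'-t)\,k(s,t,s',t')\,,$$
where $k$ is smooth and $k(a,a,a,a)=\Lambda$. Also $\Delta[P_a,P_y,P_b]=O(\ell^2)$ for $y\in[a,b]$. We have
$$\ell^{-3/2}\int_0^\ell r(r-\ell)\,dr=-\tfrac16\,\ell^{3/2}\,\,\mbox{ and }\,\,\fp\int_0^\ell r^{-3/2}\,\ell(\ell-r)\,dr=-4\,\ell^{3/2}\,.$$
The first integral appears once in \eqref{expanded}, and the second one twice. Therefore, for $\ell\leq1$,
\begin{equation}\label{local}
\rho(a,a+\ell;m)=\frac{\frac16+4+4}{\sqrt\pi}\,G(m)\,\Lambda\,\ell^{3/2}+O(\ell^{5/2})\,.
\end{equation}

By \eqref{Pbound} and \eqref{minor}, both $G(m)|\Lambda|$ and the constant in the error term are at most
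$$C\,G(m)\,\big(1+\|(I-K_m)^{-1}\|\big)^3\exp\big(-c|a|^3-m_++Cm_-^{3/2}\big)\,.$$
The number $\|K_m\|^2$ is the largest eigenvalue of the Airy kernel on $(4^{1/3}m,\infty)$. By \cite{Bo}, its distance from $1$ is at least $c\exp(-Cm_-^{3/2})$. By \cite{BBD}, $G(m)\leq C\exp(-c\,m_-^3)$. So the bound above is integrable in $(a,m)$, and \eqref{local} implies \eqref{small} with $c_0<\infty$.

Since $\rho\geq0$, \eqref{local} shows that $\Lambda\geq0$ everywhere. At $a=0$, $\Lambda$ is the Gram determinant of $\psi_0$ and $\partial_s\psi_s|_{s=0}$ for the inner product defined by the positive operator $(I-K_m)^{-1}$. These two functions are $-2\Ai'(\cdot+m)$ and $-2\Ai'''(\cdot+m)$, which are linearly independent. Hence $\Lambda>0$ near $a=0$, and $c_0>0$.
\end{proof}

\begin{proof}[Proof of \eqref{total}]
Integrate \eqref{expanded} over $a<b$. Each term is absolutely integrable, since $L$ and $\bar L$ are $O(\ell^{-1/2})$ near the diagonal. We obtain
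$$\tfrac12\iint_{a<b}\rho\,da\,db=\tfrac16\,\Delta[Q',Q',Q']+\int\Delta[P_y,Y(y)]\,dy\,,$$
where
\begin{align*}
Y(y)&:=\iint_{a<y<b}e(b-a)P(a,b)\,da\,db+\int_{b>y}L(y,b)\,db+\int_{a<y}\bar L(a,y)\,da\\
&\phantom{:}=\int_{b>y}\psi_b'\otimes\bar\psi_b\,db+\int_{a<y}\psi_a\otimes\bar\psi_a'\,da-\int_0^\infty e(r)\int_{y-r}^yP(a,a+r)\,da\,dr\,.
\end{align*}
By \eqref{half}, the derivative of $Y$ in $y$ is zero. Its limits at $-\infty$ and $+\infty$ add up to $Q''$, so $Y=Q''/2$. Since $G'''=\Delta[Q',Q',Q']+3\Delta[Q',Q'']+\Delta[Q''']$, it follows that
$$\iint_{a<b}\rho\,da\,db=\tfrac13\big(G'''-\Delta[Q''']\big)\,.$$

The Airy equation gives $K_m''=2(\lambda+\lambda'+2m)K_m$, and hence
$$K_m'''=4mK_m'+4\,\frac{d}{dt}\Big[t\,K_m(t\lambda,t\lambda')\Big]_{t=1}\,.$$
The kernel $tK_m(t\lambda,t\lambda')$ is unitarily equivalent to $K_m$, so the last term does not change the determinant. Thus $\Delta[Q''']=4mG'$, which proves the first identity in \eqref{total}. For the second, integrate the first in $m$. The integrand is nonnegative, and $G''$ tends to zero along some sequences going to $\pm\infty$, because $G'$ is integrable. So the integral equals $-\frac43\int mG'(m)\,dm=-\frac43\E M(0)$.
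\end{proof}

\end{document}
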